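\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\hC}{\hat{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\tR}{\tilde R}

\begin{document}
\title[Conformal rigidity of operator algebras]
{Conformal rigidity of operator algebras associated with
complex dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-jets of a rational function $R$ define a coaction of a
solvable Lie group $G_k$ on the factor which the Kajiwara-Watatani
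algebra $\cO_R$ generates in the KMS state of the Lyubich measure,
and on $\cO_R$ itself if $R$ is hyperbolic. Let $R$ be
semi-hyperbolic and not a power, Chebyshev or Latt\`es map. We show
that for large $k$ the grand orbits of $R$ in the space of $k$-jets
are discrete, as those of a Kleinian group are for $k=2$. Hence for
hyperbolic $R$ the algebra $\cO_R$ is stably isomorphic to a crossed
product $C_0(Z)\rtimes G_k$. We then show that the Morita equivalence
class of the coaction is a complete invariant of $R$ up to the moves
$A\circ B\mapsto B\circ A$. If $\deg R$ is prime, it determines $R$
up to M\"obius conjugacy. For example, it recovers the parameter $c$
of $z^2+c$.
\end{abstract}
\maketitle

\section{Introduction}

Kajiwara and Watatani \cite{KW} attached a simple purely infinite
$C^*$-algebra $\cO_R$ to the action of a rational function $R$ on its
Julia set $J_R$. They proposed it as the counterpart, in Sullivan's
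dictionary, of the crossed product $C(\Lambda_\Gamma)\rtimes\Gamma$
of a Kleinian group \cite{A}, \cite{LS}, and began to study how much
of the complex dynamics it retains. Hume \cite{H} computed its
K-theory and found that quadratic polynomials give only four
algebras. Izumi, Kajiwara and Watatani \cite{IKW} read off the degree
and the number of branched points from KMS states. Reconstruction
with the help of the gauge action or the subalgebra $C(J_R)$ is
studied by Nekrashevych \cite{N} and, for local homeomorphisms in
general, in \cite{CRST}. All these structures depend only on the
topological conjugacy class of $R$, so they cannot determine the
rational function. In this paper we turn the analogy with Kleinian
groups into a theorem, and use it to recover $R$ conformally.

Let $G_k$ be the group of $k$-jets of local biholomorphisms of
$(\C,0)$. The chain rule gives a coaction $\delta_k$ of $G_k$ on the
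factor $M_R$ generated by $\cO_R$ in the KMS state of the Lyubich
measure. If $R$ is hyperbolic, it is defined on $\cO_R$ as well. For
$k=1$ the modulus of the derivative gives the conformal action
studied by Thomsen \cite{T}. The use of higher jets to describe the
differentiable structure of a noncommutative orbit space comes from
Connes' work on foliations \cite{C}.

We assume that $R$ is semi-hyperbolic and is not a power, Chebyshev
or Latt\`es map. Apart from these three types, this covers all
hyperbolic and all postcritically finite functions. The Julia set may
contain critical points and may be the whole sphere. Our first
result, Theorem \ref{thm:discrete}, says that for large $k$ the grand
orbits of $R$ in the space of $k$-jets over $J_R$ are discrete,
although every grand orbit in $J_R$ is dense. Thus the crossed
product of $M_R$ by $\delta_k$ is of type I. If $R$ is hyperbolic,
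the orbit space $Z_k(R)$ is locally compact and Hausdorff, and
$$
\cO_R\otimes{\mathbb K}\cong
\bigl(C_0(Z_k(R))\rtimes G_k\bigr)\otimes{\mathbb K}.
$$
For a Kleinian group the same formula holds with $k=2$, and the orbit
space lies in the frame bundle of the hyperbolic $3$-manifold.

Our main result is Theorem \ref{thm:rigid}. For two such functions
$R$ and $\tR$ and for large $k$, the coactions are Morita equivalent
if and only if there are rational functions $P,Q$ and $l\geq1$ with
\begin{equation}\label{eq:SE}
P\circ R=\tR\circ P,\quad Q\circ\tR=R\circ Q,\quad
Q\circ P=R^l,\quad P\circ Q=\tR^l .
\end{equation}
If $\deg R$ is prime, this means that $R$ and $\tR$ are M\"obius
conjugate. The equivalence is not assumed to respect $C(J_R)$ or any
state. By itself $M_R$ remembers only the degree, since it is the
injective factor of type ${\rm III}_{1/\deg R}$.

For example, let $R(z)=z^2+c$ with $c$ outside the Mandelbrot set.
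Then $\cO_R$ is the Cuntz algebra $\cO_2$ with its usual diagonal and
gauge action, whatever $c$ is. The coactions distinguish any two
values of $c$, even complex conjugate ones.

We indicate the sources of the method. The towers of meromorphic
functions in Section 3 and the affine charts in Section 4 are those
of Lyubich and Minsky \cite{LM}. The essential input for discreteness
is Levin's theorem on symmetries of Julia sets \cite{Le}. For
analytic iterated function systems, separation of the nonlinearities
of long branches is used as a criterion for exponential separation by
B\'ar\'any, Kolossv\'ary and Troscheit \cite{BKT} and by K\"aenm\"aki
\cite{K}. That nonlinearity forces rigidity is an idea of Sullivan
\cite{S}, and our statement about measurable isomorphisms is modelled
on Ratner's theorem for horocycle flows \cite{Ra}. Dujardin, Favre
and Gauthier \cite{DFG}, Ji and Xie \cite{JX}, and Bianchi and He
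\cite{BH} showed that various local holomorphic relations between
rational functions are algebraic. Our last step is of this kind, and
we prove it directly. The main difficulty comes earlier, because an
equivalence of coactions supplies no holomorphic or even continuous
map.

The rigidity theorem is false for Latt\`es maps. We do not know
whether it holds without semi-hyperbolicity.

\section{Rational functions and jet coactions}

Let $R$ be a rational function of degree $d\geq2$ with Julia set $J$.
If an open set $U$ meets $J$, then $R^n(U)\supset J$ for large $n$
\cite{B}. The Lyubich measure $\mu$ is the only probability measure
on $J$ such that $\mu(R(E))=d\mu(E)$ whenever $R$ is injective on the
Borel set $E$. It has no atoms, has support $J$ and is mixing
\cite{L}, \cite{FLM}. Its Lyapunov exponent
$\chi=\int\log\|R'\|\,d\mu$ is finite, and positive by Ruelle's
inequality.

The function $R$ is {\it semi-hyperbolic} if it has no parabolic
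cycle and no recurrent critical point in $J$. It is {\it integrable}
if it is a Latt\`es map or is conjugate to $z^{\pm d}$ or to plus or
minus a Chebyshev polynomial. We call $R$ {\it admissible} if it is
semi-hyperbolic and not integrable.

A {\it transition} is a germ $g$ of a local biholomorphism at a point
of $J$ such that $R^n\circ g=R^m$ for some $n,m\geq0$. Put
$\kappa(g)=m-n$, so that $g^*\mu=d^{\kappa(g)}\mu$. The transitions
form a groupoid $\cG_R$; compare \cite{T}. If $R$ is hyperbolic, it
is the groupoid of the covering $R:J\to J$, and $\cO_R=C^*(\cG_R)$
\cite{D}.

We write $x\sim y$ if $x$ and $y$ lie in the same grand orbit. Let
$J^\circ$ be the complement in $J$ of the countably many grand orbits
which contain a critical point, a periodic point or $\infty$. For
$x\sim y$ in $J^\circ$ there is exactly one transition $g_{x,y}$ from
$y$ to $x$. We put $\kappa(x,y)=\kappa(g_{x,y})$.

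We write $j^k$ for the $k$-jet at $\zeta=0$. The group $G_k$ consists
of the jets $t=t_1\zeta+\dots+t_k\zeta^k$, $t_1\neq0$, under
composition. Let $N_k\cong\C^{k-1}$ be the subgroup where $t_1=1$,
and put $[t]=t(\zeta/t_1)\in N_k$. Then $G_k$ acts holomorphically on
the manifold $N_k=G_k/\C^*$ by $t\cdot p=[tp]$. Define
$$
c(x,y)=j^k\bigl(g_{x,y}(y+\zeta)-x\bigr)\in G_k ,
$$
and let $c_1(x,y)$ be its first coefficient. We have
$c(x,y)c(y,z)=c(x,z)$.

A {\it frame} is the $k$-jet of a local biholomorphism
$f:(\C,0)\to\hC$ with $f(0)\in J$. The frames form a principal
$G_k$-bundle $E_k$ over $J$, on which $\cG_R$ acts by composition on
the left. If we write $(x,t)$ for the frame $x+t(\zeta)$, then
$g_{x,y}$ sends $(y,t)$ to $(x,c(x,y)t)$. We let $\cG_R$ act on $\Z$
by adding $\kappa$, and put
$$
Z_k(R)=\cG_R\backslash E_k,\qquad
\hat Z_k(R)=\cG_R\backslash(E_k\times\Z).
$$
These spaces carry right actions of $G_k$ and $G_k\times\Z$
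respectively. We give them the measure classes which come from $\mu$
and Haar measure.

The algebra $\cO_R$ is generated by $C(J)$ and an isometry $D$ with
$(a\circ R)D=Da$ \cite[Section 3]{KW}. Let ${\mathcal R}$ be the
relation $\sim$ on $J^\circ$, and give $L^2({\mathcal R})$ the norm
$\|\xi\|^2=\int\sum_{x\sim y}|\xi(x,y)|^2d\mu(y)$. Then $\cO_R$ acts
by
$$
(a\xi)(x,y)=a(x)\xi(x,y),\qquad (D\xi)(x,y)=d^{-1/2}\xi(R(x),y).
$$
With the characteristic function of the diagonal as cyclic vector,
this is the GNS representation of the KMS state given by $\mu$. The
weak closure $M_R$ is the von Neumann algebra of ${\mathcal R}$. It
is injective, and is a factor of type ${\rm III}_{1/d}$ by
\cite{IKW}.

\medskip
\noindent
{\bf Definition.}
Let $\lambda$ be the left regular representation of $G_k$, and let
$W$ be the unitary on $L^2({\mathcal R})\otimes L^2(G_k)$ given by
the function $\lambda(c(x,y))$. The {\it jet coaction} of $G_k$ on
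$M_R$ is $\delta_k(T)=W(T\otimes1)W^*$. Thus
$$
\delta_k(a)=a\otimes1,\qquad \delta_k(D)=w^*(D\otimes1),
$$
where $w(x)=\lambda\bigl(j^k(R(x+\zeta)-R(x))\bigr)$. If $R$ is
hyperbolic, we choose the coordinate so that $\infty\notin J$. Then
$(c,\kappa)$ is continuous on $\cG_R$ and defines a coaction
$\varepsilon_k$ of $G_k\times\Z$ on $\cO_R$ \cite{KQ}. It combines
$\delta_k$ with the gauge action.
\medskip

Two coactions are called {\it Morita equivalent} if their crossed
products are Morita equivalent, equivariantly for the dual actions.
Conjugate and cocycle conjugate coactions are Morita equivalent. A
M\"obius change of coordinate replaces $c$ by a cohomologous cocycle,
so it does not change the class of $\delta_k$ or $\varepsilon_k$.

\begin{prop}\label{prop:skew}
The crossed product $M_R\rtimes_{\delta_k}G_k$ is the von Neumann
algebra of the orbit relation of $\cG_R$ on $E_k$. If $R$ is
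hyperbolic, the crossed product of $\cO_R$ by $\varepsilon_k$ is
$C^*(\cG_R\ltimes(E_k\times\Z))$. The dual actions are given by right
translation.
\end{prop}

\begin{proof}
The first algebra is generated by $\delta_k(M_R)$ and
$1\otimes L^\infty(G_k)$. These generate $L^\infty(J\times G_k)$
together with the partial isometries which implement
$(y,t)\mapsto(x,c(x,y)t)$, in the regular representation of the orbit
relation. The second assertion is \cite[Theorem 3.1]{KQ} for the
topological graph of $R:J\to J$.
\end{proof}

\section{Discreteness and crossed products}

In this section and the next, $R$ is admissible. We use the spherical
distance, normalized so that antipodal points have distance $\pi$,
and write $B(y,r)$ for its balls and $\DD$ for the unit disc. We need
two known results.

The first is due to Ma\~n\'e and to Carleson, Jones and Yoccoz; see
\cite{Ma}, \cite[Theorem 2.1]{CJY} and \cite{Y}. There are $r>0$,
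$C>0$ and $\theta<1$ such that for $y\in J$ and $n\geq0$ every
component $U$ of $R^{-n}(B(y,4r))$ is simply connected and satisfies
\begin{equation}\label{eq:SH}
\diam U\leq\min(1,C\theta^n),\qquad \deg(R^n|_U)\leq C .
\end{equation}
Moreover the Fatou set is the union of the basins of finitely many
attracting cycles. We may assume that $2r<\diam J$.

The second is Levin's theorem (\cite{Le}; see also
\cite[Theorem 2.1]{DFG}). Let $g_i$ be holomorphic maps on a disc $U$
which meets $J$, such that $g_i^{-1}(J)=J\cap U$ and $g_i^*\mu$ is
proportional to $\mu|_U$. If $(g_i)$ converges to a non-constant map
and $R$ is not integrable, then only finitely many $g_i$ are
distinct.

Consider the functions $f(\zeta)=R^n(e(\rho\zeta))$, where $e$ is a
rotation of the sphere and $\rho\in\C^*$. For $j\leq n$ put
$f^{(j)}(\zeta)=R^{n-j}(e(\rho\zeta))$. Suppose that $f_i$ is a
sequence of such functions with $n_i\to\infty$, and that
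$f_i^{(j)}\to\psi_j$ locally uniformly on $\C$ for every $j$. Then we
call $\Psi=(\psi_j)_{j\geq0}$ a {\it tower}. It satisfies
$R\circ\psi_{j+1}=\psi_j$. The set of towers is closed under limits,
under shifting the index and under rescaling $\zeta$. Put
$$
s(f)=\max_{|\zeta|\leq1}\dist(f(\zeta),f(0)),
$$
and let $\cL$ be the set of towers with $\dist(\psi_0(0),J)\leq r$
and $s(\psi_0)\leq r$.

\begin{lemma}\label{lem:compact}
If $n_i\to\infty$, $\dist(f_i(0),J)\leq r$ and $s(f_i)\leq r$, then a
subsequence of $(f_i)$ defines a tower in $\cL$. The set $\cL$ is
compact. For $\Psi\in\cL$ and $T>0$, both $\diam\psi_j(T\DD)$ and
$\dist(\psi_j(0),J)$ tend to $0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $f(\overline\DD)\subset B(y,4r)$ with $y\in J$. By
\eqref{eq:SH}, $f^{(j)}(\overline\DD)$ lies within $C\theta^j$ of a
point $y_j\in J$. For large $j$ let $U$ be the component of
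$(f^{(j)})^{-1}(B(y_j,4r))$ which contains $\overline\DD$. It is
simply connected. It omits $\infty$, because $e(\rho U)$ has diameter
at most $1$. In uniformizing coordinates $f^{(j)}|_U$ is a Blaschke
product of degree at most $C$, and where such a product is small one
of its factors is small. So the hyperbolic diameter of the connected
set $\overline\DD$ in $U$ is $O(\theta^{j/C})$. By Koebe's theorem,
$U\supset T\DD$ for $j\geq j_0(T)$, where $j_0(T)$ is independent of
$f$.

Thus $f^{(j)}(T\DD)\subset B(y_j,4r)$ for $j\geq j_0(T)$. By
\eqref{eq:SH}, $f^{(j+l)}(T\DD)$ lies within $C\theta^l$ of a point
of $J$. These bounds pass to the towers in $\cL$, and all the
assertions follow by Montel's theorem.
\end{proof}

\begin{lemma}\label{lem:levin}
Let $\Psi,\Psi^*\in\cL$. If $\psi_0=\psi_0^*$ and $s(\psi_0)=r$, then
$\psi_1=\psi_1^*$.
\end{lemma}

\begin{proof}
For $T\geq1$ let $j(T)\geq1$ be the least $j$ with
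$s(\psi_j(T\,\cdot))<r$. For this $j$ we have
$s(\psi_j(T\,\cdot))\geq r/L$, where $L$ is a Lipschitz constant of
$R$. Each $\psi_j$ is non-constant and so has dense image. Hence
$j(T)\to\infty$ as $T\to\infty$. Define $j^*(T)$ in the same way. By
Lemma \ref{lem:compact} there are $T_i\to\infty$ such that
$j_i=j(T_i)$ and $j_i^*=j^*(T_i)$ increase strictly and
$$
u_i=\psi_{j_i}(T_i\,\cdot),\qquad u_i^*=\psi^*_{j_i^*}(T_i\,\cdot)
$$
converge to non-constant functions $u$ and $u^*$.

Choose $\zeta_0\in u^{-1}(J)$ at which both limits are locally
injective. For large $i$ the maps $g_i=u_i^*\circ u_i^{-1}$ are
univalent on a fixed disc about $u(\zeta_0)$. They converge to a
non-constant map and satisfy $R^{j_i^*}\circ g_i=R^{j_i}$. By Levin's
theorem $g_i=g_l$ for some $i<l$. Comparing the two equations gives
$j_l-j_i=j_l^*-j_i^*\geq1$. Hence
$R^{j_l^*-1}\circ g_l=R^{j_l-1}$. Composing with $u_l$, we get
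$\psi_1^*=\psi_1$ on an open set, and so on $\C$.
\end{proof}

Let $V\subset\hC\times\hC$ be the union of the irreducible components
of the curve $R(z)=R(z^*)$ other than the diagonal. A holomorphic
germ $(\C,0)\to\hC\times\hC$ {\it lies in $V$ to order $k$} if its
composition with a local equation of $V$ is $O(\zeta^{k+1})$. This is
a closed condition on its $k$-jet.

\begin{lemma}\label{lem:finite}
There is $k_R\geq2$ such that the following hold for $k\geq k_R$.
\begin{enumerate}
\item If $\Psi\in\cL$ and $s(\psi_0)=r$, then $j^k\psi_0$ is not
constant.
\item If $\Psi,\Psi^*\in\cL$, $\max(s(\psi_0),s(\psi_0^*))=r$ and
$j^k\psi_0=j^k\psi_0^*$, then $(\psi_1,\psi_1^*)$ does not lie in $V$
to order $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case the counterexamples form a compact set which decreases
with $k$. So it is enough to show that nothing is a counterexample
for all $k$. This is clear for (1). In (2) we would have
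$\psi_0=\psi_0^*$, and $(\psi_1,\psi_1^*)$ would map $\C$ into $V$.
But $\psi_1=\psi_1^*$ by Lemma \ref{lem:levin}, this function is not
constant, and $V$ meets the diagonal in a finite set.
\end{proof}

From now on $k\geq k_R$.

\begin{prop}\label{prop:key}
For every compact set $K\subset E_k$ there is $n_0$ with the
following property. If $g\in\cG_R$, $v,v^*\in K$, $0<|a|\leq1$ and
$j^k\bigl(g(v^*(a\zeta))\bigr)=v$, then $R^{n_0}\circ g=R^m$ for some
$m\geq0$.
\end{prop}

\begin{proof}
Write $v=e\circ t$ and $v^*=e^*\circ t^*$, with rotations $e,e^*$ and
with $t,t^*$ in a compact subset of $G_k$. The jets
$a^{-1}t^*(a\zeta)$ also stay in a compact subset of $G_k$. Therefore
so does the $k$-jet of
$$
\beta(\zeta)=e^{-1}\bigl(g(e^*(a\zeta))\bigr).
$$
After multiplying $a$ by a bounded factor, we may assume that
$\beta'(0)=1$.

Write $R^n\circ g=R^m$ with $n$ minimal. Suppose that $n\to\infty$
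along a sequence of such data, whose index we omit. Put
$$
f(\zeta)=R^n(e(\rho\zeta)),\qquad f^*(\zeta)=R^m(e^*(a\rho\zeta)),
$$
where $\rho>0$ is chosen so that $\max(s(f),s(f^*))=r$. Then
$\rho\to0$, because all discs of a fixed radius centred on $J$ cover
$J$ after a bounded number of iterations. Near $0$ we have
$f^*=f\circ\beta_\rho$, where
$\beta_\rho(\zeta)=\rho^{-1}\beta(\rho\zeta)$, and $j^k\beta_\rho$
tends to the identity.

If $m$ is bounded along a subsequence, then $s(f^*)\to0$. In this
case $f$ defines a tower which contradicts Lemma \ref{lem:finite}(1).
So $m\to\infty$, and along a subsequence $f$ and $f^*$ define towers
$\Psi,\Psi^*\in\cL$ with $j^k\psi_0=j^k\psi_0^*$. By minimality
$R^{n-1}\circ g\neq R^{m-1}$. Hence the germ
$(f^{(1)}\circ\beta_\rho,f^{*(1)})$ takes its values in $V$. In the
limit $(\psi_1,\psi_1^*)$ lies in $V$ to order $k$, which contradicts
Lemma \ref{lem:finite}(2).
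\end{proof}

\begin{thm}\label{thm:discrete}
Let $R$ be an admissible rational function and $k\geq k_R$.
\begin{enumerate}
\item Every orbit of $\cG_R$ meets every compact subset of $E_k$ in a
finite set. The space $Z_k(R)$ is standard Borel, and
$M_R\rtimes_{\delta_k}G_k$ is equivariantly Morita equivalent to
$L^\infty(Z_k(R))$.
\item If $R$ is hyperbolic, then $\cG_R$ acts freely and properly on
$E_k$. The crossed product of $\cO_R$ by $\varepsilon_k$ is
equivariantly Morita equivalent to $C_0(\hat Z_k(R))$, and $\cO_R$ is
stably isomorphic to $C_0(Z_k(R))\rtimes G_k$.
\end{enumerate}
\end{thm}

\begin{proof}
(1): Suppose that $g$ maps a frame of a compact set $K$ into $K$.
Proposition \ref{prop:key}, applied to $g$ and $g^{-1}$, gives
$R^{n_0}\circ g=R^m$ and $R^{n}\circ g=R^{n_0}$ with $m+n=2n_0$. In
one of these equations both exponents are at most $n_0$. Only
finitely many transitions at a given point satisfy such an equation.
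This proves the first assertion.

Fix an exhaustion of $E_k$ by compact sets and a Borel linear order.
In each orbit choose the least point of the first compact set that it
meets. This is a Borel transversal. By Proposition \ref{prop:skew}
the crossed product is therefore
$\int^\oplus_{Z_k(R)}B(\ell^2(z))$, where $z$ is regarded as an
orbit. The equivariant field $(\ell^2(z))_z$ gives the Morita
equivalence.

(2): Now the transitions with both exponents at most $n_0$ form a
compact set, so the action is proper. If $g$ fixes a frame, it has
finite order, so $\kappa(g)=0$. As $R$ is locally injective on $J$,
$g$ is the identity. The field $(\ell^2(z))_z$ over $\hat Z_k(R)$ is
then continuous and gives the Morita equivalence. Finally, $E_k$ is
an equivalence between the groupoids $\cG_R$ and
$Z_k(R)\rtimes G_k$. Their $C^*$-algebras are separable and Morita
equivalent \cite{MRW}, and so stably isomorphic.
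\end{proof}

\noindent
{\bf Remark.}
The $2$-frames of the sphere form the group ${\rm PSL}_2(\C)$, and
$G_2$ is the stabilizer of $0$. A subgroup $\Gamma$ is Kleinian
exactly when its orbits on $2$-frames are discrete. If it is torsion
free, $C(\Lambda_\Gamma)\rtimes\Gamma$ is stably isomorphic to
$C_0(Z)\rtimes G_2$, where $Z\subset\Gamma\backslash{\rm PSL}_2(\C)$
consists of the frames over the limit set. Theorem \ref{thm:discrete}
is the same statement for $R$, with $2$ replaced by $k$.

\section{Lyubich measure and affine charts}

We attach to almost every point of $J$ a measure on $N_k$. It is
obtained by counting in a grand orbit, and yet its pieces depend
analytically on the point.

The closure of the postcritical set does not contain $J$. Otherwise
the orbit closure of some critical value in $J$ would have interior
in $J$. It would then equal $J$, and the critical point would be
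recurrent. So we can fix a Euclidean disc $\Delta$, centred on $J$,
such that the concentric disc $4\Delta$ avoids the postcritical set.
We take it so small that every component of every $R^{-n}(4\Delta)$
has diameter less than $r$ and less than $\dist(4\Delta,\infty)$.

Let $\Omega$ be the set of sequences $\omega=(\omega_m)_{m\geq0}$ of
holomorphic maps on $4\Delta$ with $\omega_0={\rm id}$ and
$R\circ\omega_{m+1}=\omega_m$. It is a Cantor set. Fixing $\omega_m$
defines a {\it cylinder}, to which we give measure $d^{-m}$. We write
$d\omega$ for this probability measure. The part of the natural
extension of $(R,\mu)$ over $\Delta$ is $\mu|_\Delta\times d\omega$.
Let $\Omega^\circ$ be the set of $\omega$ for which $(\omega_m(x))_m$
accumulates at every point of $J$. This condition does not depend on
$x$ by \eqref{eq:SH}, and it holds almost everywhere by ergodicity.

Call $m$ a {\it return} of $\omega$ if
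$\omega_m(4\Delta)\subset2\Delta$. If $m<l$ are returns, then
$\omega_l=\varphi\circ\omega_m$ with $\varphi$ univalent on
$4\Delta$. By Koebe's theorem the distortion of $\varphi$ on
$\omega_m(4\Delta)$ is $1+O(\theta^m)$. So for
$\omega\in\Omega^\circ$ and $x\in\Delta$ the limit along returns
$$
\alpha_{\omega,x}=\lim_m\frac{\omega_m-\omega_m(x)}{\omega_m'(x)}
$$
exists and is univalent on $4\Delta$. The error on $2\Delta$ at a
return $m$ is $O(\theta^m)$, uniformly in $\omega$. Put
$$
p_\omega(x)=j^k(\alpha_{\omega,x}^{-1}-x)\in N_k,\qquad
\eta_\omega=\alpha_{\omega,x}''/\alpha_{\omega,x}'
=\lim_m\omega_m''/\omega_m' .
$$
The maps $p_\omega:\Delta\to N_k$ are holomorphic and, by Koebe's
theorem, uniformly bounded. The coefficient of $\zeta^2$ in
$p_\omega(x)$ is $-\eta_\omega(x)/2$. For $x\in J^\circ\cap\Delta$ we
have
\begin{equation}\label{eq:limit}
[c(x,\omega_m(x))]\to p_\omega(x)
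\quad\text{as $m\to\infty$ with }\omega_m(x)\in\Delta .
\end{equation}

For a Borel set $\Sigma\subset\Omega$ let $\nu_x^\Sigma$ be the image
of $d\omega|_\Sigma$ under $\omega\mapsto p_\omega(x)$, and let
$K_x^\Sigma$ be its support. We omit $\Sigma$ if $\Sigma=\Omega$. If
$\Sigma$ is a cylinder, the uniform error estimate shows that
$K_x^\Sigma$ is the closure of
$\{p_\omega(x);\ \omega\in\Sigma\cap\Omega^\circ\}$. By
equicontinuity this compact set depends continuously on $x$.

\begin{lemma}\label{lem:address}
If $\Sigma$ and $\Sigma^*$ are disjoint cylinders, then
$K_x^\Sigma\cap K_x^{\Sigma^*}=\emptyset$ for all $x\in\Delta$. Hence
there are maps $\pi_x:K_x\to\Omega$, jointly continuous in $x$ and
the point of $K_x$, with $\pi_x(p_\omega(x))=\omega$ for
$\omega\in\Omega^\circ$.
\end{lemma}

\begin{proof}
Let $m$ be a return of $\omega\in\Omega^\circ$. Choose
$f(\zeta)=R^m(e(\rho\zeta))$ with $e(0)=\omega_m(x)$ and
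$f'(0)=\epsilon$. If $\epsilon>0$ is small, depending only on
$\Delta$, then $f(\overline\DD)\subset4\Delta$ by Koebe's theorem.
Letting $m\to\infty$, we obtain $\Psi\in\cL$ with
$\psi_0(\zeta)=\alpha_{\omega,x}^{-1}(\epsilon\zeta)$ near $0$ and
$\psi_j(0)=\omega_j(x)$.

By compactness of $\cL$, a common point $p$ of the two supports would
give $\Psi,\Psi^*\in\cL$ with
$j^k\psi_0=j^k\psi_0^*=x+p(\epsilon\zeta)$ and with different
backward orbits $(\psi_j(0))_j$ and $(\psi_j^*(0))_j$. Let $j$ be the
last index at which these agree. As $R^j$ is locally injective there,
$\beta=\psi_j^{-1}\circ\psi_j^*$ has the $k$-jet of the identity. The
germ $(\psi_{j+1}\circ\beta,\psi^*_{j+1})$ takes its values in $V$.
Shift both towers by $j$, and rescale $\zeta$ so that the larger of
the two values of $s$ is $r$. This contradicts Lemma
\ref{lem:finite}(2).
\end{proof}

\begin{lemma}\label{lem:triple}
The functions $\eta_{\omega^1}-\eta_{\omega^0}$ and
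$\eta_{\omega^2}-\eta_{\omega^0}$ are linearly independent for a set
of triples $(\omega^0,\omega^1,\omega^2)$ of positive measure.
\end{lemma}

\begin{proof}
Since $\eta_\omega$ determines $p_\omega$, the map
$\omega\mapsto\eta_\omega$ is injective on $\Omega^\circ$ by Lemma
\ref{lem:address}. If the assertion fails, almost all $\eta_\omega$
lie on an affine line $\eta+\C\vartheta$ with $\vartheta\neq0$. Let
$\varphi$ be an inverse branch of an iterate with
$\varphi(4\Delta)\subset\Delta$. The element of $\Omega$ which begins
with $\varphi$ and continues with the maps $\omega_m\circ\varphi$ has
the function $(\eta_\omega\circ\varphi)\varphi'+\varphi''/\varphi'$.
Taking differences, we see that $(\vartheta\circ\varphi)\varphi'$ is
a constant multiple of $\vartheta$. Hence
$$
\Bigl(\frac{\vartheta'}{\vartheta}\circ\varphi\Bigr)\varphi'
+\frac{\varphi''}{\varphi'}=\frac{\vartheta'}{\vartheta}.
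$$
For $\omega\in\Omega^\circ$ take $\varphi=\omega_m$, where
$\omega_m(4\Delta)$ shrinks to a point of $J\cap\Delta$ at which
$\vartheta\neq0$. We get $\eta_\omega=\vartheta'/\vartheta$ for every
$\omega\in\Omega^\circ$, contrary to injectivity.
\end{proof}

\begin{lemma}\label{lem:count}
For almost every $x\in J\cap\Delta$ there is a Radon measure
$\sigma_x$ on $N_k$ with the following properties.
\begin{enumerate}
\item On any bounded open set,
$\sigma_x=d^n\,c(x,R^n(x))_*\nu_{R^n(x)}$ for all sufficiently large
$n$ with $R^n(x)\in\Delta$.
\item $K_x$ is relatively open in $\supp\sigma_x$, and
$\sigma_x|_{K_x}=\nu_x$.
\item Let $w$ be a bounded Borel function which vanishes outside
$\Delta$. For almost every $x$, all $F\in C_c(N_k)$ and all $M\geq1$,
$$
\lim_{T\to\infty}\frac1T\sum_y d^{\kappa(y,x)}w(y)F([c(x,y)])
=\frac1\chi\int w\,d\mu\int F\,d\sigma_x ,
$$
where the sum is over all $y\sim x$ with
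$M^{-1}\leq|c_1(x,y)|\leq Me^T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:key} to $g_{x,y}$ with
$v=(x,[c(x,y)])$, $v^*=(y,M\zeta)$ and $a=(Mc_1(x,y))^{-1}$. We get
$n_0$, depending only on $M$ and a bound for $\supp F$, such that
every $y$ which contributes to the sum is an iterated preimage of
$R^{n_0}(x)$. Fix $n\geq n_0$ with $x_n=R^n(x)\in\Delta$, and put
$y_m=\omega_m(x_n)$. Since $\kappa(y_m,x)=n-m$, the sum equals
$$
d^n\int_\Omega\sum_m w(y_m)\,
F\bigl(c(x,x_n)\cdot[c(x_n,y_m)]\bigr)\,d\omega ,
$$
where $m$ is restricted by $M^{-1}\leq|c_1(x,y_m)|\leq Me^T$.

Apply Birkhoff's theorem in the natural extension. For almost every
$x$, every such $n$ and almost every $\omega$, the averages of
$w(y_m)$ tend to $\int w\,d\mu$, and
$m^{-1}\log|c_1(x,y_m)|\to\chi$ along the $m$ with $y_m\in\Delta$. By
\eqref{eq:limit} the inner sum divided by $T$ tends to
$$
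\frac1\chi\int w\,d\mu\cdot F\bigl(c(x,x_n)\cdot p_\omega(x_n)\bigr).
$$
By \eqref{eq:SH} and Cauchy's estimate, the inner sum has $O(T)$
non-zero terms, uniformly in $\omega$. Dominated convergence gives
the formula in (3) with $d^nc(x,x_n)_*\nu_{x_n}$ in place of
$\sigma_x$. The case $w=1_\Delta$ shows that the integral of $F$
against this measure does not depend on $n$. This defines $\sigma_x$
and proves (1) and (3).

The backward orbits of $x_n$ which pass through $x$ form a cylinder
$\Sigma$ of measure $d^{-n}$. For large $n$, \eqref{eq:limit} gives
$\nu_x=d^nc(x,x_n)_*\nu_{x_n}^\Sigma$. So (2) follows from (1) and
Lemma \ref{lem:address}.
\end{proof}

\section{Conformal rigidity}

Let $R$ and $\tR$ be admissible and $k\geq\max(k_R,k_{\tR})$. We mark
the objects attached to $\tR$ with a tilde. We say that $R$ and $\tR$
are {\it shift equivalent} if \eqref{eq:SE} holds.

In the next four lemmas we assume that $L^\infty(Z_k(R))$ and
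$L^\infty(Z_k(\tR))$ are equivariantly isomorphic. By Mackey's point
realization theorem \cite{Mac}, the isomorphism is induced by an
equivariant Borel bijection $\Phi$ between invariant conull sets,
which preserves the measure class. The $G_k$-orbits in $Z_k(R)$
correspond to the grand orbits in $J$. So, after null sets are
removed, $\Phi$ induces a bijection between the grand orbits of $R$
in $J^\circ$ and those of $\tR$ in $\tilde J^\circ$. We write
$x\approx\tilde x$ if the grand orbits of these points correspond. A
set is null if and only if its saturation is null. Hence $\approx$
preserves null sets in both directions.

\begin{lemma}\label{lem:holo}
There are a disc $U\subset\Delta$ and a univalent map
$u:U\to\tilde\Delta$ such that $x\approx u(x)$ on a set of positive
measure.
\end{lemma}

\begin{proof}
Choose Borel maps $h$ and $H$, with values in $\tilde\Delta$ and
$G_k$, such that $\Phi$ sends the class of the frame $(x,{\rm id})$
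to the class of $(h(x),H(x))$. Equivariance gives
\begin{equation}\label{eq:cohom}
\tilde c(h(x),h(y))=H(x)c(x,y)H(y)^{-1}\qquad(x\sim y).
\end{equation}
The map $h$ is countable to one. Choose $A\subset J\cap\Delta$ of
positive measure on which $h$ is injective, $H$ stays in a compact
set, and the density $b=d(h^*\tilde\mu)/d\mu>0$ is bounded. For
almost all $x\in A$ and all $y\sim x$ in $A$,
$$
\tilde d^{\,\tilde\kappa(h(y),h(x))}=d^{\kappa(y,x)}\,b(y)/b(x).
$$

We first show that for almost every $x\in A$
\begin{equation}\label{eq:match}
H(x)_*\sigma_x\text{ is proportional to }\tilde\sigma_{h(x)} .
\end{equation}
Let $a\in G_k$ be multiplication by $c_1(x,y)$. By \eqref{eq:cohom},
$$
[\tilde c(h(x),h(y))]=H(x)\cdot\bigl([c(x,y)]\,q\bigr),\qquad
q=[aH(y)^{-1}a^{-1}].
$$
The coefficient of $\zeta^i$ in $q$ is $O(|c_1(x,y)|^{1-i})$. So $q$
is bounded when $|c_1(x,y)|\geq M^{-1}$, and tends to the identity as
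$|c_1(x,y)|\to\infty$. Also $|\tilde c_1(h(x),h(y))|$ and
$|c_1(x,y)|$ differ by a bounded factor.

Let $F\geq0$. Apply Lemma \ref{lem:count}(3) to $\tR$ at $h(x)$ with
the functions $1_{h(A)}$ and $F$. Apply it to $R$ at $x$ with the
functions $b1_A$ and $p\mapsto F(H(x)\cdot p)$. The map $h$ pairs the
terms of the two sums, and the weights agree up to the factor $b(x)$.
The difference between the ranges of summation does not affect the
limit, which is independent of $M$. The terms with $|c_1(x,y)|$ below
a fixed bound contribute $O(1)$. In the remaining terms the two
values of $F$ differ by at most $\epsilon F_1([c(x,y)])$. Here
$F_1\in C_c(N_k)$ is fixed, and $\epsilon$ is small if the bound is
large. So the two limits agree up to $b(x)$, which proves
\eqref{eq:match}.

Next we localize. We may replace $(h(x),H(x))$ by its image under an
iterate of $\tR$ which returns to $\tilde\Delta$, since this frame
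has the same class. By \eqref{eq:match} and Lemma
\ref{lem:count}(1),(2), we can thus arrange that $H(x)_*\nu_x$ is
proportional to the restriction of $\tilde\nu_{h(x)}$ to a closed and
open subset of $\tilde K_{h(x)}$. This subset is
$\tilde K_{h(x)}\cap O$, where $O$ is a finite union of rational
balls whose boundary misses $\tilde K_{\tilde x}$ for all $\tilde x$
in some rational disc containing $h(x)$. The set
$\Sigma=\{\tilde\omega;\ \tilde p_{\tilde\omega}(\tilde x)\in O\}$
does not depend on $\tilde x$ in that disc. Hence only countably many
sets $\Sigma$ occur. Shrinking $A$, we may assume that $\Sigma$ is
fixed. Let $|\Sigma|>0$ be its measure. Then for $x\in A$ the point
$(x,h(x),H(x))$ lies in
$$
Y=\{(x,\tilde x,t)\in\Delta\times\tilde\Delta\times G_k;\
t_*\nu_x=|\Sigma|^{-1}\tilde\nu_{\tilde x}^\Sigma\}.
$$

These measures have compact support, so $Y$ is defined by the
equality of all their moments in the coordinates of $N_k$ and their
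conjugates. Each moment is the restriction of a holomorphic function
of $(x,\tilde x,t)$ and the conjugate variables, on a domain which
does not depend on the moment. Thus $Y$ is a real analytic set. It is
locally connected and has countably many components. Shrinking $A$
again, we may assume that all our points lie in one component $Y_0$.

For $\omega\in\Omega^\circ$ the map
$$
Y_0\ni(x,\tilde x,t)\longmapsto
\tilde\pi_{\tilde x}(t\cdot p_\omega(x))\in\tilde\Omega
$$
is continuous by Lemma \ref{lem:address}. Since $\tilde\Omega$ is
totally disconnected, it has a constant value $\tau(\omega)$. The
measure $\tilde\nu_{\tilde x}^\Sigma$ is carried by the points
$\tilde p_{\tilde\omega}(\tilde x)$ with
$\tilde\omega\in\tilde\Omega^\circ$. So for each $x\in A$ and almost
every $\omega$, we have $\tau(\omega)\in\tilde\Omega^\circ$ and
\begin{equation}\label{eq:tau}
H(x)\cdot p_\omega(x)=\tilde p_{\tau(\omega)}(h(x)).
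\end{equation}

By Fubini's theorem there is a triple as in Lemma \ref{lem:triple},
each member of which satisfies \eqref{eq:tau} for almost every
$x\in A$. The group $G_k$ acts on the coefficient of $\zeta^2$ in
$N_k$ by invertible affine maps. Therefore
$$
\frac{\eta_{\omega^1}-\eta_{\omega^0}}
     {\eta_{\omega^2}-\eta_{\omega^0}}(x)
=\frac{\tilde\eta_{\tau(\omega^1)}-\tilde\eta_{\tau(\omega^0)}}
      {\tilde\eta_{\tau(\omega^2)}-\tilde\eta_{\tau(\omega^0)}}(h(x))
$$
for almost every $x\in A$. The meromorphic function on the left is
not constant, and so neither is the one on the right. Outside a
countable set, the solutions $(x,\tilde x)$ of this equation lie on
countably many graphs of univalent maps. One of these maps agrees
with $h$ on a set of positive measure.
\end{proof}

\begin{lemma}\label{lem:zoom}
Let $U\subset\Delta$ be open, $A\subset U$ with $\mu(A)>0$, and
$\epsilon>0$. There is an inverse branch $\varphi=\omega_m$ with
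$\varphi(U)\subset U$ and
$\mu(U\setminus\varphi^{-1}(A))<\epsilon\mu(U)$.
\end{lemma}

\begin{proof}
We may assume that $A$ is compact and $\epsilon<1$. Put
$q_m(\omega)=\mu(U\cap\omega_m^{-1}(A))/\mu(U)$. By mixing,
$\int q_m\,d\omega\to\mu(A)$. The number $2\int q_m(1-q_m)\,d\omega$
is the mean of $|1_A(\omega_m(x))-1_A(\omega_m(y))|$ over $\omega$
and $x,y\in U$. For a continuous function $f$ in place of $1_A$, this
mean tends to $0$ by \eqref{eq:SH}. The replacement changes the mean
by at most $2\|1_A-f\|_{L^1(\mu)}/\mu(U)$. Hence
$\int q_m(1-q_m)\,d\omega\to0$. So for every large $m$ some $\omega$
has $q_m(\omega)>1-\epsilon$. The set $\omega_m(U)$ is then small and
meets $A$, so it lies in $U$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $u$ be as in Lemma \ref{lem:holo}. Then $u^{-1}(\tilde J)=J\cap U$.
Conjugation by $u$ is a bijection from the transitions of $R$ between
points of $U$ to those of $\tR$ between points of $u(U)$, and it
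preserves $\kappa$.
\end{lemma}

\begin{proof}
Let $A=\{x\in U;\ x\approx u(x)\}$ and take $\varphi$ from Lemma
\ref{lem:zoom}. For small $\epsilon$ the set $A\cap\varphi^{-1}(A)$
has positive measure, and $u(\varphi(x))\sim u(x)$ on it. So some
equation $\tR^n\circ u\circ\varphi=\tR^m\circ u$ holds on an
uncountable set, and hence on $U$. For $x\in U\cap\varphi^{-1}(A)$ we
now have $x\sim\varphi(x)\approx u(\varphi(x))\sim u(x)$, so
$x\in A$. Since $\epsilon$ is arbitrary, $A$ has full measure in $U$.

The same argument applies to $u^{-1}$ on $u(U)$. As $\approx$
preserves null sets, $u^*\tilde\mu$ and $\mu|_U$ are equivalent. In
particular they have the same support. If $g$ is a transition between
points of $U$, then $u(g(x))\sim u(x)$ for almost all $x$ near its
source. By the identity theorem $u\circ g\circ u^{-1}$ is a
transition. The converse follows by symmetry.

Let $b=d(u^*\tilde\mu)/d\mu$. Apply Lemma \ref{lem:zoom} to a set on
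which $\log b$ varies by less than $\epsilon$. Both $\varphi$ and
$u\circ\varphi\circ u^{-1}$ multiply the measure by a constant, so
$b\circ\varphi$ is a constant multiple of $b$. Thus $\log b$ varies
by less than $\epsilon$ outside a set of measure $\epsilon\mu(U)$.
Hence $b$ is constant, and
$\tilde d^{\,\tilde\kappa(ugu^{-1})}=d^{\kappa(g)}$ for all $g$.
Since $R^n(U)\supset J$ for some $n$, there is $g$ with
$\kappa(g)=1$, and likewise for $\tR$. So each of $d$ and $\tilde d$
is a power of the other. Therefore $d=\tilde d$, and $\kappa$ is
preserved.
\end{proof}

\begin{lemma}\label{lem:global}
The functions $R$ and $\tR$ are shift equivalent.
\end{lemma}

\begin{proof}
Choose a disc $U_1$ centred at a point $x_0\in J$ with
$\overline{U_1}\subset U$, and choose $n$ with $R^n(U_1)\supset J$.
We claim that there are $N\geq1$ and an open set $O\supset J$ such
that
\begin{equation}\label{eq:glue}
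R^i(z)=R^j(z^*)\ \Longrightarrow\
\tR^{N+i}(u(z))=\tR^{N+j}(u(z^*))
\end{equation}
for $z,z^*\in U_1\cap O$ and $0\leq i,j\leq n+1$. Consider a local
irreducible branch of the curve $R^i(z)=R^j(z^*)$ at a point of
$(J\cap\overline{U_1})^2$. Both of its projections are open and $J$
is perfect. So at some nearby point the branch is the graph of a
transition. By Lemma \ref{lem:local} and the identity theorem, the
conclusion of \eqref{eq:glue} holds on the whole branch for large
$N$. The claim follows by compactness.

By \eqref{eq:glue} the formula
$$
P(R^n(z))=\tR^{N+n}(u(z))\qquad(z\in U_1\cap O)
$$
defines a holomorphic map $P$ on a neighbourhood of $J$. Moreover
$P\circ R=\tR\circ P$ near $J$, and $P=\tR^N\circ u$ near $x_0$. By
Lemma \ref{lem:local}, $P^{-1}(\tilde J)=J$.

We show that $P$ extends to a rational function. This is clear if
$J=\hC$. Otherwise let $K$ be a union of small disjoint closed discs
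about the attracting periodic points, with $R(K)\subset K$. The set
$X=\hC\setminus K$ is connected, and $R^{-j}(X)$ lies in the domain
of $P$ for large $j$. Counting multiplicities, put
$$
P_1(y)=d^{-j}\sum_{R^j(z)=y}\tR^j(P(z))\qquad(y\in X).
$$
This function is meromorphic and equals $P$ near $J$. Every component
of $R^{-j}(X)$ maps onto $X$ and so meets $J$. Hence
$P_1\circ R^j=\tR^j\circ P$ on $R^{-j}(X)$, and
$P_1^{-1}(\tilde J)=J$. Letting $K$ shrink, we obtain an extension to
the complement of the attracting periodic points. It omits $\tilde J$
near these points, so it is rational by Picard's theorem.

In the same way we find a rational function $Q$ with
$Q\circ\tR=R\circ Q$ and $Q=R^{N'}\circ u^{-1}$ near $u(x_0)$. Near
$x_0$ we have $Q\circ P=R^N\circ Q\circ u=R^{N+N'}$. Similarly
$P\circ Q=\tR^{N+N'}$.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $R$ and $\tR$ be admissible rational functions and
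$k\geq\max(k_R,k_{\tR})$. The following are equivalent:
\begin{enumerate}
\item $R$ and $\tR$ are shift equivalent.
\item The jet coactions $\delta_k$ on $M_R$ and $M_{\tR}$ are Morita
equivalent.
\item The non-singular actions of $G_k$ on $Z_k(R)$ and $Z_k(\tR)$
are measurably isomorphic.
\end{enumerate}
If $R$ and $\tR$ are hyperbolic, these are also equivalent to:
\begin{enumerate}
\item[(4)] The coactions $\varepsilon_k$ on $\cO_R$ and $\cO_{\tR}$
are Morita equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
A Morita equivalence identifies the centres of von Neumann algebras
and the spectra of $C^*$-algebras. So by Theorem \ref{thm:discrete},
(2) is equivalent to (3), and (4) says that $\hat Z_k(R)$ and
$\hat Z_k(\tR)$ are equivariantly homeomorphic. Lemma
\ref{lem:global} shows that (3) implies (1).

Assume (1). Then $d=\tilde d$ and $P^{-1}(\tilde J)=J$. The
characterization of $\mu$ gives $P^*\tilde\mu=(\deg P)\mu$. Outside
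the fibres over countably many grand orbits, $v\mapsto P\circ v$
induces a non-singular equivariant map $Z_k(R)\to Z_k(\tR)$. Its
inverse is induced by $Q$, because $Q\circ P$ and $P\circ Q$ are
iterates. This gives (3). In the hyperbolic case $P$ and $Q$ have no
critical points in the Julia sets. Then
$(v,n)\mapsto(P\circ v,n)$ and $(v,n)\mapsto(Q\circ v,n+l)$ induce
mutually inverse equivariant homeomorphisms, which gives (4).

Assume (4). On $E_k\times\Z=J\times G_k\times\Z$ take the product of
$\mu$, left Haar measure and the weights $d^{-n}$. This measure is
invariant under $\cG_R$, so it descends to $\hat Z_k(R)$. Transport
it to $\hat Z_k(\tR)$ and lift it to $\tilde J\times G_k\times\Z$.
The result transforms under right translations by the same character
as before. Hence it is the product of a finite measure $\mu_1$ on
$\tilde J$, left Haar measure and the weights $d^{-n}$. Its
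invariance says that $\mu_1(\tR(E))=d\mu_1(E)$ whenever $\tR$ is
injective on $E$. Comparing total masses gives $d=\tilde d$. So
$\mu_1$ is a multiple of $\tilde\mu$, and the homeomorphism preserves
the measure class. Dividing by $\Z$ gives (3).
\end{proof}

The passage from shift equivalence to the moves below is the usual
application of L\"uroth's theorem; compare Pakovich \cite{P}.

\begin{cor}\label{cor:prime}
The conditions of Theorem \ref{thm:rigid} hold if and only if $\tR$
is obtained from $R$ by finitely many moves
$A\circ B\mapsto B\circ A$, with $A$ and $B$ rational. Suppose that
$R$ is not a composition of two functions of degree at least two, as
when $\deg R$ is prime. Then they hold if and only if $R$ and $\tR$
are M\"obius conjugate.
\end{cor}

\begin{proof}
A chain of moves clearly gives a shift equivalence. Conversely,
assume \eqref{eq:SE}. By L\"uroth's theorem $\C(P,R^j)=\C(P_j)$, and
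we can take $P_0(z)=z$ and $P_l=P$. There are rational functions
$A_j,B_j$ with $P_{j+1}=B_j\circ P_j$ and
$P_j\circ R=A_j\circ P_{j+1}$. Define $R_j$ by
$P_j\circ R=R_j\circ P_j$. Then $R_j=A_j\circ B_j$,
$R_{j+1}=B_j\circ A_j$, $R_0=R$ and $R_l=\tR$. If $R$ is
indecomposable, one factor in each move has degree one.
\end{proof}

\section{Examples}

\noindent
{\bf Example 6.1.} (quadratic polynomials)
The polynomial $z^2+c$ is admissible if $c\neq0,-2$ and it is
hyperbolic or its critical point is strictly preperiodic. Different
values of $c$ are not M\"obius conjugate. By Corollary
\ref{cor:prime}, the jet coactions of two such polynomials are
inequivalent for all large $k$, although they all act on the
injective factor of type ${\rm III}_{1/2}$. Outside the Mandelbrot
set they also act on the single algebra $\cO_2$
\cite[Example 4.3]{KW}.

\medskip
\noindent
{\bf Example 6.2.}
Let $R(z)=z^2-\frac{16}{27z}$, whose Julia set is a Sierpinski gasket
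\cite[Example 4.7]{KW}. Its three finite critical points lie in $J$
and are mapped to repelling periodic points. So $R$ is admissible of
degree three. The jet coactions on $M_R$ determine it up to M\"obius
conjugacy among all admissible functions.

\medskip
\noindent
{\bf Example 6.3.} (Latt\`es maps)
Define $R_\tau$ by $R_\tau(\wp(z))=\wp(2z)$ for the lattice
$\Z+\tau\Z$. In the charts given by $\wp$, a transition $g$ is
$\zeta\mapsto\pm2^{\kappa(g)}\zeta$. The real linear isomorphism
between two of the tori conjugates the maps, and preserves both the
Lyubich measure and this cocycle. So for every $k$ all the coactions
$\delta_k$ in this family are Morita equivalent. The family contains
uncountably many conjugacy classes. A shift equivalence class
contains only countably many, since each iterate has finitely many
right factors up to M\"obius transformations. Hence Theorem
\ref{thm:rigid} fails for Latt\`es maps.

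\medskip
\noindent
{\bf Example 6.4.}
Suppose that $J$ contains an irrationally indifferent fixed point.
The $k$-jet of $R$ there is conjugate in $G_k$ to an irrational
rotation, so the orbit of a frame at this point is not discrete for
any $k$. Thus the first assertion of Theorem \ref{thm:discrete} needs
some hypothesis of expansion.

\end{document}
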